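\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Counter terms with derivatives of the curvature keep anisotropic polymer cosmology second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In isotropic loop cosmology, the polymerisation of the Hamiltonian has been related to higher curvature counter terms that do not raise the order of the equations of motion. For polynomials in the Riemann tensor, this is known to be impossible once the universe is anisotropic. We show that it becomes possible when covariant derivatives of the curvature are admitted. At every sufficiently high order there is a polynomial counter term in four dimensions which changes the Friedmann equation and whose field equations are exactly of second order on all diagonal Bianchi~I metrics. Every odd polymerisation function that approximates the momentum to sufficiently high order therefore has a covariant anisotropic extension. We also find a linear condition that covariance imposes on the reduced Lagrangian. It is the only condition near de~Sitter space, and also within an infinite-dimensional class of polynomials. The usual polymerisation of each axis separately violates it. The algebraic result behind the construction is proved in an appendix.
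\end{abstract}

\section{Introduction}

Homogeneous cosmologies have finitely many degrees of freedom, so proposals for quantum gravity can be compared in them by explicit calculation. Such a comparison can mislead if the symmetry is too large. A flat isotropic universe has only one expansion rate, and many different theories look alike on it. The simplest test of a correspondence found there is to let the three axes expand at different rates.

In loop cosmology, the momentum conjugate to the volume is replaced by a bounded function of itself, and the big bang turns into a bounce \cite{APS}. Date and Sengupta \cite{DS} compared the resulting Lagrangian with higher curvature gravity. Helling \cite{Helling} argued that each choice of the bounded function amounts to a choice of counter terms. He constructed polynomials in the Ricci tensor that keep the Friedmann equation first order, and he expected the correspondence to hold beyond the isotropic model.

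Actions of this type were later studied in their own right \cite{AEJ,GI}. Moreno and Murcia \cite{MM} classified those without covariant derivatives at all orders. Other covariant descriptions of the bounce use order reduction \cite{Sotiriou}, a further scalar field \cite{LLNW} or non-polynomial invariants \cite{CCZ,BM}.

For the polynomial actions, the results on anisotropy have been negative. The cubic theory is unstable and strongly coupled near isotropy \cite{PDS,BJ}. Pastor-Marcos \cite{PM} has now shown that a polynomial in the Riemann tensor with second order Bianchi~I equations reduces on these metrics to the Lovelock terms. In four dimensions it therefore cannot change the Friedmann equation. He also found fourth order Bianchi~I equations for two of the non-polynomial densities.

That analysis leaves aside covariant derivatives of the curvature, which belong in any general list of counter terms. Such terms have been studied on maximally symmetric and on static spherical backgrounds, see for example \cite{ABCHL}. One might expect them only to raise the order of the equations further.

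In this note we show that they can instead cancel all the higher derivatives. The obstruction in \cite{PM} arises because a polynomial in the Riemann tensor treats the four axes of the frame alike. Tensors with an odd number of indices single out the time axis. We use them to prove that every sufficiently high power of the squared Hubble rate extends to a first order Bianchi~I Lagrangian that comes from a polynomial covariant action. This carries the construction of \cite{Helling,MM} from one scale factor to three. We also determine which dependence on the shear is allowed. The proof is an existence proof, and we do not compute the order at which the construction starts.

Sections 2 and 3 describe the classical and the polymerised models. Section 4 contains the results. They rest on a statement about curvature invariants near de~Sitter space, which is proved in the appendix.

\section{Classical dynamics}

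By a Bianchi~I metric we always mean the diagonal one,
\begin{equation}\label{metric}
ds^2=-dt^2+\sum_{i=1}^3a_i(t)^2dx_i^2 .
\end{equation}
A dot or $D$ denotes $d/dt$, and
\[
v=a_1a_2a_3,\quad h_i=\frac{\dot a_i}{a_i},\quad \theta=3H=\sum_ih_i,\quad \sigma_i=h_i-H,\quad \sigma^2=\sum_i\sigma_i^2 .
\]
When $i,j,k$ occur together, they are a permutation of $1,2,3$. Repeated spatial indices are not summed. ``Symmetric'' means invariant under permutations of the three axes.

We take components in the frame $e_0=\partial_t$, $e_i=a_i^{-1}\partial_i$. As an operator on bivectors, the Riemann tensor is diagonal, with eigenvalues
\begin{equation}
\lambda_i=R^{0i}{}_{0i}=\dot h_i+h_i^2,\qquad m_i=R^{jk}{}_{jk}=h_jh_k .
\end{equation}
Their mean is $r=R/12$. The Weyl tensor has the eigenvalue $w_i=\frac12(\lambda_i+m_i)-r$ on both planes $0i$ and $jk$. With $s_i=\frac12(\lambda_i-m_i)$, the traceless Ricci tensor has the entries $S^0{}_0=s_1+s_2+s_3$ and $S^i{}_i=s_i-s_j-s_k$. We shall also need
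\[
\omega=h_1h_2h_3,\qquad \mu=m_1m_2m_3=\omega^2,\qquad \kappa=\lambda_1\lambda_2\lambda_3,\qquad \Delta=\mu\kappa .
\]

A \emph{natural tensor} is a finite linear combination, with constant coefficients, of contractions of products of the metric, its inverse, the Riemann tensor and its covariant derivatives. A \emph{counter term} is a natural scalar. Examples are the coefficients $c_1,\dots,c_6$ of the characteristic polynomial of the curvature operator, among them its determinant $\Delta$. The quantities $\omega$, $\mu$ and $\kappa$ refer to the time direction and are not assumed to be counter terms.

We say that a scalar $\mathcal L$ \emph{reduces to} a symmetric function $P(h_1,h_2,h_3)$ if, on the metrics (\ref{metric}),
\begin{equation}
\mathcal L=P+(D+\theta)Q
\end{equation}
for some function $Q$ of the $h_i$ and their time derivatives. The last term contributes the total derivative $D(vQ)$ to the action.

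The field equations on (\ref{metric}) follow by restoring the lapse and varying the reduced action \cite{FT}. Up to a common factor, their tensor is $E^a{}_b=\mathrm{diag}(E_0,E_1,E_2,E_3)$ with
\begin{equation}\label{eom}
E_0=P-\sum_ih_iP_i,\qquad E_i=P-(D+\theta)P_i ,
\end{equation}
where $P_i=\partial P/\partial h_i$. The constraint is of first order and the other equations are of second order.

The Ricci scalar reduces to $P=-2\sum_im_i$. We use the units of \cite{Helling} and include a massless scalar, so that the reduced Lagrangian is $v(P+\dot\phi^2)$. Let $\pi_i$ be the momentum conjugate to $\ln a_i$ and put $\beta_i=(\pi_j+\pi_k-\pi_i)/v$. In Einstein's theory $\beta_i=-4h_i$, and the Hamiltonian constraint is
\begin{equation}
\mathcal C=-\frac v8\sum_{i<j}\beta_i\beta_j+\frac{p_\phi^2}{4v}.
\end{equation}

\section{The polymer modification}

In the isotropic model all $\beta_i$ equal $\beta$. Polymerisation replaces $\beta$ by $f(\ell\beta)/\ell$, where $\ell$ is a length and $f$ is an odd analytic function with $f'(0)=1$:
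\begin{equation}\label{Cf}
\mathcal C_f=-\frac{3v}{8\ell^2}f(\ell\beta)^2+\frac{p_\phi^2}{4v}.
\end{equation}
The universe bounces at a maximum of $f$. On the branch through $\beta=0$, the Legendre transform has the gravitational part $vP_0(H)$ with
\begin{equation}\label{P0}
P_0(H)=-6H^2+\sum_{n\ge2}\gamma_n\ell^{2n-2}H^{2n}.
\end{equation}
If $f(x)=x+O(x^{2n_0-1})$, the sum starts at $n=n_0$ or later.

Bouncing models exist for every $n_0$, see for example \cite{CL}. A simple family is given by
\begin{equation}\label{stencil}
f'(x)=1-c\,(1-\cos x)^{n_0-1},
\end{equation}
with $c$ chosen so that $f'$ has zero mean. Then $f$ is a finite sum of sines, and $n_0=2$ gives the standard choice $f=\sin$.

Some restriction on $f$ is unavoidable. Up to total derivatives, the only counter terms with four derivatives are $R^2$ and the square of the Weyl tensor. On isotropic metrics the first gives fourth order equations and the second vanishes. Hence no counter term produces the $H^4$ term in (\ref{P0}). This exception is overlooked in \cite{Helling}, where the quadratic combination is a total derivative, but it is visible in the Friedmann equation of \cite{MM}. It affects $f=\sin$, for which $\gamma_2=-32$.

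The customary anisotropic model \cite{CV,AWE} polymerises each axis separately:
\begin{equation}\label{product}
\mathcal C_f^{\rm axes}=-\frac v{8\ell^2}\sum_{i<j}f(\ell\beta_i)f(\ell\beta_j)+\frac{p_\phi^2}{4v}.
\end{equation}
If $f(x)=x+cx^{p}+\dots$ with $c\ne0$ and $p\ge3$, the first correction to the Lagrangian is minus the first correction to the Hamiltonian:
\begin{equation}\label{deltaP}
\delta P=\frac c8\,(-4)^{p+1}\ell^{\,p-1}\sum_{i\ne j}h_i^{p}h_j .
\end{equation}
This is one of many anisotropic extensions of (\ref{Cf}). We now ask which of them come from a covariant action.

\section{Covariant counter terms}

We begin with a necessary condition. An \emph{analytic Lagrangian near de~Sitter space} will mean an analytic function of finitely many counter terms, defined near the values they take for $h_i=H=\text{const}\ne0$. Every counter term is such a Lagrangian.

\begin{theorem}\label{necessary}
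If an analytic Lagrangian near de~Sitter space reduces to $P$, then
\begin{equation}\label{condition}
\frac{\partial^2P}{\partial h_1^2}(H,H,H)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Linearise about de~Sitter space, and consider perturbations that leave $R$ unchanged and the Weyl tensor zero. The linearised $E^a{}_b$ is then a combination, with constant coefficients, of contractions of $\nabla^nS$.

The Bianchi identity gives $\nabla_{[a}S_{b]c}=0$. Commuting two derivatives produces terms with $n-2$ derivatives and constant coefficients. Up to such terms, $\nabla^nS$ is therefore totally symmetric, and so all its traces vanish. By induction on $n$, the linearised $E^a{}_b$ equals $\alpha S^a{}_b$, with one constant $\alpha$ for all these perturbations.

We evaluate $\alpha$ from (\ref{eom}) in two ways, writing $P_{ij}$ for the second derivatives of $P$ at $(H,H,H)$. For the isotropic perturbation $\delta H\propto e^{-4Ht}$,
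\[
S^0{}_0-S^1{}_1=2\,\delta\dot H,\qquad E_0-E_1=(P_{11}+2P_{12})\,\delta\dot H .
\]
For the pure shear perturbation $\sigma_i\propto e^{-Ht}$,
\[
S^1{}_1-S^2{}_2=2H(\sigma_1-\sigma_2),\qquad E_1-E_2=2H(P_{12}-P_{11})(\sigma_1-\sigma_2).
\]
Both perturbations have $\delta R=0$ and $w_i=0$. Hence $\frac12(P_{11}+2P_{12})=\alpha=P_{12}-P_{11}$, which gives $P_{11}=0$.
\end{proof}

With $P_0(H)=P(H,H,H)$, condition (\ref{condition}) is equivalent to
\begin{equation}\label{shear}
P=P_0(H)-\tfrac1{12}P_0''(H)\,\sigma^2+O(\sigma^3).
\end{equation}
Covariance thus fixes the kinetic term of the shear in terms of the Friedmann equation. This is different from the trace lemma of \cite{PM}, which concerns second derivatives with respect to the accelerations.

The correction (\ref{deltaP}) violates (\ref{condition}). So for no nonlinear $f$ does a series of counter terms reduce to the Lagrangian of (\ref{product}), however many derivatives are allowed.

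Our main result is that (\ref{condition}) is also sufficient in a large class.

\begin{theorem}\label{main}
There is an integer $N$ with the following property. Let
\[
P=(h_1h_2h_3)^{2N}\,\tilde P(h_2h_3,\,h_3h_1,\,h_1h_2),
\]
where $\tilde P$ is any symmetric polynomial. Then there is a counter term that reduces to $P$ if and only if (\ref{condition}) holds for all $H$. If $P$ is homogeneous of degree $2n$, the counter term can be taken to have $2n$ derivatives of the metric.
\end{theorem}

If we ask only for regularity near de~Sitter space, the divisibility assumption can be dropped.

\begin{theorem}\label{analytic}
Let $H_0\ne0$, and let $P$ be symmetric and analytic near $(H_0,H_0,H_0)$. There is an analytic Lagrangian near this de~Sitter space that reduces to $P$ if and only if (\ref{condition}) holds for all $H$ near $H_0$.
\end{theorem}

Necessity is Theorem~\ref{necessary} in both cases. For sufficiency, we first match $P$ to second order around de~Sitter space and then remove the entire remainder at once.

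The second step uses the following statement. Let $\mathcal F$ be the set of symmetric polynomials in the six variables $\lambda_i,m_i$ that vanish to third order along the line on which all six are equal.

\begin{proposition}
There is an integer $M\ge1$ such that, for every $\Phi\in\mathcal F$, the function $\mu^M\Phi$ is the value of a counter term on the metrics (\ref{metric}).
\end{proposition}

It is proved in the appendix. The map $(h_i,\dot h_i)\mapsto(\lambda_i,m_i)$ is a local diffeomorphism where $\omega\ne0$. Vanishing to third order can therefore be tested in the variables $\sigma_i,\dot\sigma_i,\dot H$. We write $\simeq$ for equality up to terms of third order in these variables.

For the first step, let $F$ be a function of one variable and put
\begin{equation}
\mathcal L_F=F(r)+\tfrac16F''(r)\,\mathcal G,\qquad \mathcal G=\sum_i\lambda_im_i-3r^2 .
\end{equation}
This is covariant, because $8\sum_i\lambda_im_i$ is the Gauss--Bonnet density. On isotropic metrics, and for $F$ a power, it agrees with the densities of \cite{MM} to second order in $\dot H$. We have
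\[
r=H^2+\tfrac12\dot H+\tfrac1{12}\sigma^2,\qquad
\mathcal G\simeq-\tfrac34\dot H^2-\tfrac12H\,D\sigma^2-2H^2\sigma^2 .
\]
Let $q(H)$ satisfy $q'=\frac12F'(H^2)$, and set $Q=q(H)-\frac1{12}HF''(H^2)\,\sigma^2$. The terms in $\dot H^2$ cancel, and
\[
\mathcal L_F-(D+\theta)Q\simeq F-3Hq+\tfrac1{12}\left(F'-H^2F''\right)\sigma^2 ,
\]
with $F$ and its derivatives evaluated at $H^2$.

Given $P_0$, we choose $q$ and $F$ by
\begin{equation}\label{ode}
Hq'-3q=P_0',\qquad F(H^2)=P_0+3Hq .
\end{equation}
These imply $q'=\frac12F'$ and $P_0''=H^2F''-F'$. For every $P$ that obeys (\ref{shear}), it follows that
\begin{equation}\label{approx}
\mathcal L_F\simeq P+(D+\theta)Q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N=4M+1$. We may assume that $P$ is homogeneous of degree $2n$, so that $n\ge3N>12M+2$. For $P_0=\gamma H^{2n}$, equations (\ref{ode}) are solved by
\[
q=\frac{n\gamma}{n-2}H^{2n-1},\qquad F(x)=\frac{2(2n-1)\gamma}{n-2}\,x^n .
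\]
We now make every term in (\ref{approx}) divisible by $\mu^M$.

Put $X=(\Delta/r^6)^M$ and $\mathcal L=(2X-X^2)\mathcal L_F$. Since $\mathcal L_F$ contains the factor $r^{n-2}$, $\mathcal L$ is a counter term, and it is divisible by $\Delta^M$. Since $r$ is the mean of the six eigenvalues and $\Delta$ is their product, $1-X$ is of second order. Hence $\mathcal L-\mathcal L_F=-(1-X)^2\mathcal L_F\simeq0$.

Next let $\bar m=\frac13\sum_im_i$ and
\[
\tilde Q=\omega\,\mu^M\,\bar m^{\,n-3M-4}\Big(\alpha_1\bar m^2+\alpha_2\sum_i(m_i-\bar m)^2\Big).
\]
We have
\begin{equation}\label{expansions}
\omega\simeq H^3-\tfrac12H\sigma^2,\qquad \bar m=H^2-\tfrac16\sigma^2,\qquad \sum_i(m_i-\bar m)^2\simeq H^2\sigma^2 ,
\end{equation}
so the constants $\alpha_1,\alpha_2$ can be chosen to give $\tilde Q\simeq Q$. The identity $\omega h_i=m_jm_k$ shows that $\omega\theta$, $\dot\omega$ and $\omega\dot m_i$ are polynomials in $\lambda,m$. Also $\omega\dot\mu=2\mu\dot\omega$. Thus $(D+\theta)\tilde Q$ is a polynomial in $\lambda,m$ that is divisible by $\mu^M$.

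By (\ref{approx}),
\[
P+(D+\theta)\tilde Q-\mathcal L=\mu^M\Phi\qquad\text{with }\Phi\in\mathcal F .
\]
By the Proposition, the right hand side is the value of a counter term $\mathcal L'$, of which we keep the part with $2n$ derivatives. Then $\mathcal L+\mathcal L'$ reduces to $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Equations (\ref{ode}) have analytic solutions near $H_0$. By (\ref{approx}), the remainder $P+(D+\theta)Q-\mathcal L_F$ is a symmetric analytic function of $\lambda,m$ that vanishes to third order along the line of equal eigenvalues. It is therefore a combination, with analytic coefficients, of cubic monomials in the differences of the eigenvalues.

Each eigenvalue is a root of the characteristic polynomial, which at the de~Sitter point is $(x-H_0^2)^6$. Weierstrass division by this polynomial, in each of the six variables in turn, writes every analytic germ as a polynomial in $\lambda,m$ with coefficients analytic in $c_1,\dots,c_6$.

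After averaging over permutations of the axes, the remainder is a finite sum $\sum_ag_a(c_1,\dots,c_6)\Phi_a$ with $\Phi_a\in\mathcal F$. Each $\Delta^M\Phi_a=\mu^M\kappa^M\Phi_a$ is the value of a counter term, and $\Delta\ne0$ at the de~Sitter point. So the remainder is the value of an analytic Lagrangian, which we add to $\mathcal L_F$.
\end{proof}

We return to the polymerised models. For $n\ge3N+2$ define
\begin{equation}\label{Pn}
P^{(n)}=\mu^N\bar m^{\,n-3N-2}\left[\bar m^2+\left(\frac N2-\frac{n(n-1)}3\right)\sum_i(m_i-\bar m)^2\right].
\end{equation}
By (\ref{expansions}), $P^{(n)}\simeq H^{2n}-\frac16n(2n-1)H^{2n-2}\sigma^2$, which has the form (\ref{shear}). Theorem~\ref{main} supplies a counter term $\mathcal L_n$ with $2n$ derivatives that reduces to $P^{(n)}$.

\begin{corollary}
Let $n_0=3N+2$, and let $f$ be odd and analytic with $f(x)=x+O(x^{2n_0-1})$. With the coefficients of (\ref{P0}), the series
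\[
R+\sum_{n\ge n_0}\gamma_n\ell^{2n-2}\mathcal L_n
\]
reproduces the polymerised isotropic model (\ref{Cf}) to all orders in $\ell$. Each of its terms has field equations of at most second order on all Bianchi~I metrics.
\end{corollary}

This covers the bouncing models (\ref{stencil}) for all large $n_0$. A single term already gives a polynomial theory of the announced kind. The Lagrangian $R+\gamma\mathcal L_n$ has the second order equations (\ref{eom}) for arbitrary shear, and the Friedmann equation
\[
6H^2-(2n-1)\gamma H^{2n}=\dot\phi^2 .
\]
By \cite{PM}, the covariant derivatives in $\mathcal L_n$ cannot be dispensed with.

For general $f$, including $f=\sin$, Theorem~\ref{analytic} applies to $P=P_0-\frac1{12}P_0''\sigma^2$. It gives an analytic Lagrangian with second order Bianchi~I equations near every $H_0\ne0$ at which the Legendre transform is regular, on any of its branches.

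\section{Conclusions}

Polynomials in the Riemann tensor can modify the Friedmann equation without raising its order, but they lose this property in the presence of shear. We have shown that polynomial counter terms with covariant derivatives need not lose it. At every sufficiently high order, some of them leave the equations for all three scale factors of second order. The correspondence between polymerisation and counter terms therefore extends to Bianchi~I for all sufficiently accurate polymerisation functions.

Covariance restricts the extension. It ties the coefficient of $\sigma^2$ to the Friedmann equation, and this excludes polymerising each axis separately. In the two classes we have treated, it imposes nothing else on the dependence on the shear.

The results have several limits. We have not computed $N$. The order $n=2$ is impossible for polynomial counter terms, and the orders $3\le n<3N+2$ remain open. As in \cite{Helling}, the identification with (\ref{Cf}) is an identity of power series on the branch through $\beta=0$. The bounce itself lies on another branch of a multivalued Lagrangian, see \cite{BM}. Finally, by Lovelock's theorem \cite{Lovelock}, the equations of our theories are of higher order on general metrics. We make no claim about their inhomogeneous or off-diagonal perturbations.

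\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove the Proposition. We first show that the components of natural three-index tensors generate an ideal whose square consists essentially of counter terms. We then show that this square contains every function that vanishes to high enough order at de~Sitter space. The finitely many remaining orders are treated by a calculation with leading terms.

\paragraph{Triples.}
Let $A$ be the ring of real polynomials in the $h_i$ and all their time derivatives, and let $\hat A=A[1/\omega]$. Give $D^nh_i$ the weight $n+1$. The words even, odd and homogeneous refer to this weight. Let $B\subset A$ be the ring of values of counter terms, and $A_0$ the ring of symmetric polynomials in $\lambda,m$.

A \emph{triple} is a list $z=(z_1,z_2,z_3)$ whose entries are permuted when the axes are permuted. Triples are multiplied entry by entry, and $\tr z=\sum_iz_i$. A symmetric function is regarded as a triple with equal entries.

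Suppose that a real algebra is generated by the entries of certain triples. Then all its triples arise from these by linear combinations, products and traces. Indeed, the first entry of a triple is symmetric in the axes 2 and 3. Such polynomials are generated by the variables of axis 1 and the power sums $z_2+z_3=\tr z-z_1$, where $z$ is a monomial in the generators \cite{Weyl}.

\begin{lemma}\label{average}
Suppose the entries of a triple are linear combinations of the entries of some triples $y$, with coefficients in an algebra as above. Then the triple is a sum of terms $zy$ and $z'\tr(zy)$, where $z,z'$ are triples in that algebra. If it is symmetric, it is a sum of terms $\tr(zy)$.
\end{lemma}

\begin{proof}
Average the first entry over the exchange of the axes 2 and 3. This gives terms $z_1y_1$ and terms $by_2+b^*y_3$, where $b^*$ is the image of $b$ under the exchange. Because $z_3=\tr z-z_1-z_2$, the coefficient $b$ is a sum of products $z_1'z_2$. The corresponding term is $z'_1(\tr(zy)-z_1y_1)$. The last claim follows by taking the trace.
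\end{proof}

\paragraph{Natural tensors.}
The non-zero derivatives of the frame are $\nabla_{e_i}e_0=h_ie_i$ and $\nabla_{e_i}e_i=h_ie_0$. On the frame components of a natural tensor, $\nabla_{e_0}$ therefore acts as $D$, and $\nabla_{e_i}$ acts as $h_i$ times a constant matrix $J_i$. Consequently
\begin{equation}\label{box}
\Box=-D_2+\sum_ih_i^2J_i^2,\qquad D_2=D^2+\theta D .
\end{equation}
The reflections $x_i\to-x_i$ are isometries. So a component vanishes if some spatial index occurs in it an odd number of times.

A natural tensor $Z^{ab}{}_{cd}$ that is antisymmetric in both pairs is thus a diagonal operator on bivectors. It is described by the even triples $z_i=Z^{0i}{}_{0i}$ and $\bar z_i=Z^{jk}{}_{jk}$. Let $\mathcal Z$ be the set of pairs $(z,\bar z)$ that arise in this way. It is a ring under composition and contains $(\lambda,m)$. It is closed under $(z,\bar z)\mapsto(\bar z,z)$, which is the double dual.

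A natural tensor $Y^{ab}{}_c=-Y^{ba}{}_c$ is described by the odd triple $y_i=Y^{0i}{}_i$. Let $\mathcal U$ be the space of these triples. We have three rules.

\begin{enumerate}
\item[(i)] \emph{If $(z,\bar z)\in\mathcal Z$ and $y\in\mathcal U$, then $zy$, $(\tr z)y$ and $\tr y$ lie in $\mathcal U$.}

For $zy$, let $Z$ act on the upper pair of $Y$. The tensor $T^a{}_b=Z^{ac}{}_{bc}$ is diagonal with $T^0{}_0=\tr z$. Acting with it on each of the two upper indices and adding multiplies $y_i$ by $T^0{}_0+T^i{}_i$. Acting on the lower index multiplies $y_i$ by $T^i{}_i$. The difference gives $(\tr z)y$. For $\tr y$, put $V^a=Y^{ab}{}_b$ and take $V^a\delta^b_c-V^b\delta^a_c$.

\item[(ii)] \emph{If $y,y'\in\mathcal U$, then $(yy',0)\in\mathcal Z$ and $\tr(yy')\in B$. If $Q\in\mathcal U$ is symmetric, then $(D+\theta)Q\in B$.}

Take $-Y^{ab}{}_cY'_{de}{}^c$, its trace, and $\nabla_aV^a$.

\item[(iii)] \emph{If $(z,\bar z)\in\mathcal Z$, then $\mathcal U$ contains}
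\begin{equation}\label{div}
\delta(z,\bar z)_i=\dot z_i+h_j(z_i-\bar z_k)+h_k(z_i-\bar z_j).
\end{equation}
This is the triple of $-\nabla^dZ^{ab}{}_{dc}$.
\end{enumerate}

Let $\mathcal R$ be the ring of triples generated by the first members $z$ of pairs in $\mathcal Z$ and by their traces. It is closed under traces and contains all triples that are polynomial in $\lambda,m$. In particular it contains $A_0$. By (i), $\mathcal R\,\mathcal U\subset\mathcal U$. Put $\hat{\mathcal U}=\bigcup_n\mu^{-n}\mathcal U$. This is closed under traces and is a module over $\hat{\mathcal R}=\mathcal R[1/\mu]$.

\begin{lemma}\label{module}
If $y\in\hat{\mathcal U}$ and $z$ is any even triple in $\hat A$, then $zy$, $D_2y$ and $\dot z\dot y$ lie in $\hat{\mathcal U}$.
\end{lemma}

\begin{proof}
For $y,y'\in\mathcal U$, apply (\ref{div}) to $(0,yy')$. This shows that the triple $h_j\zeta_k+h_k\zeta_j$ lies in $\hat{\mathcal U}$ whenever $\zeta\in\hat{\mathcal U}\hat{\mathcal U}$. Replace $\zeta$ by $\zeta/m$, use $h_j=\omega/m_j$, and multiply by $m_jm_k$. The result is $\omega(\tr\zeta-\zeta)\in\hat{\mathcal U}$. Its trace is $2\omega\tr\zeta$, and hence
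\[
\omega\,\hat{\mathcal U}\hat{\mathcal U}\subset\hat{\mathcal U}.
\]
It follows that $\mathcal N=\hat{\mathcal R}+\omega\hat{\mathcal U}$ is a ring closed under traces, with $\mathcal N\hat{\mathcal U}\subset\hat{\mathcal U}$.

The even part of $\hat A$ is generated by the entries of
\[
m,\quad m^{-1},\quad \lambda,\quad \omega D\lambda,\quad D^2\lambda,\quad \omega D^3\lambda,\quad\dots
\]
The first three lie in $\mathcal N$. By (\ref{box}), the pair in $\mathcal Z$ that belongs to $\Box^nR^{ab}{}_{cd}$ has the first member $\pm D^{2n}\lambda$ plus terms with fewer derivatives. Applying $\omega\delta$ to this pair gives $\pm\omega D^{2n+1}\lambda$ plus terms with fewer derivatives. In each case the extra terms form an even triple in the earlier generators. By induction, $\mathcal N$ contains all the generators and therefore all even triples. This proves the first claim.

For $y\in\mathcal U$, equation (\ref{box}) and Lemma~\ref{average} now give $D_2y\in\hat{\mathcal U}$. The identity
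\[
2\dot z\dot y=D_2(zy)-zD_2y-(D_2z)y
\]
with $z=\mu$ gives $\dot\mu\dot y\in\hat{\mathcal U}$. Hence $D_2(\mu^{-n}y)\in\hat{\mathcal U}$, which is the second claim. The same identity then gives the third.
\end{proof}

Let $\mathfrak U$ be the ideal of $\hat A$ generated by the entries of the elements of $\mathcal U$. By Lemmas~\ref{average} and \ref{module}, every odd triple with entries in $\mathfrak U$ lies in $\hat{\mathcal U}$.

A symmetric even element of $\mathfrak U^2$ is a sum of products $y_ig$, with $y\in\mathcal U$ and $g\in\mathfrak U$ odd. Averaging over permutations turns it into a sum of terms $\tr(yy')$ with $y'\in\hat{\mathcal U}$. By (i) and (ii),
\begin{equation}\label{conductor}
\Psi\in\mathfrak U^2\text{ symmetric and even}\quad\Longrightarrow\quad\mu^nA_0\Psi\subset B\ \text{ for all large }n.
\end{equation}

\paragraph{High orders.}
Let $I$ be the ideal of $\hat A$ generated by the $\sigma_i$ and all $D^nh_i$ with $n\ge1$. It is the ideal of de~Sitter space, and $\mathcal F\subset I^3$. Put $d_{ij}=\lambda_i-m_j$ for $i\ne j$.

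For two elements $Z,Z'$ of $\mathcal Z$, equation (\ref{div}) gives
\[
\big(z\,\delta Z'+z'\delta Z-\delta(ZZ')\big)_i=h_j(z_i-\bar z_k)(z'_i-\bar z'_k)+h_k(z_i-\bar z_j)(z'_i-\bar z'_j).
\]
Take $Z=(\lambda,m)$, and for $Z'$ take in turn $(\lambda,m)$, $(m,\lambda)$ and $(\lambda^2,m^2)$. This shows that $\mathcal U$ contains the three triples
\begin{equation}\label{relations}
h_jd_{ik}^2+h_kd_{ij}^2,\qquad h_jd_{ik}d_{ki}+h_kd_{ij}d_{ji},\qquad h_jd_{ik}^3+h_kd_{ij}^3 .
\end{equation}
It also contains
\begin{equation}\label{cotton}
\delta(\lambda,m)_i=\dot\lambda_i+h_jd_{ik}+h_kd_{ij}.
\end{equation}

\begin{lemma}\label{nil}
There is an integer $L$ with $I^L\subset\mathfrak U$.
\end{lemma}

\begin{proof}
Work modulo a prime ideal of $\hat A$ that contains $\mathfrak U$. The $h_i$ are units. The first and third triples in (\ref{relations}) give $d_{12}^2(d_{12}-d_{13})=0$, and $d_{12}=0$ implies $d_{13}=0$. Thus $d_{12}=d_{13}$, which means $h_2=h_3$. Then $2h_2d_{12}^2=0$. By symmetry, all $\sigma_i$ and $d_{ij}$ vanish, and so do the $\dot h_i$. The finitely generated ideal $I_0=(\sigma_i,\dot h_i)$ is therefore nilpotent modulo $\mathfrak U$.

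Let $\mathfrak D_i$ be the ideal generated by the $\dot y_i$ with $y\in\hat{\mathcal U}$. Lemma~\ref{module} with $z=\omega y'$ shows that $\mathfrak D_i^2\subset\mathfrak U$. Hence
\[
J=I_0+\mathfrak U+\mathfrak D_1+\mathfrak D_2+\mathfrak D_3
\]
is nilpotent modulo $\mathfrak U$. It is closed under $D$, because $\ddot y=D_2y-\theta\dot y$ and because $\ddot h_i\in I_0+\mathfrak U$ by (\ref{cotton}). Therefore $I\subset J$.
\end{proof}

\paragraph{Leading terms.}
The quotient $I^n/I^{n+1}$ consists of the polynomials of degree $n$ in $\rho=\dot H$, the $\sigma_i$ and their time derivatives, with coefficients in $\mathbb R[H,H^{-1}]$. We consider only homogeneous elements and set $H=1$. Call the resulting space $G_n$, and let $G=\bigoplus_nG_n$. Since $DH\in I$, the operator $D$ acts on $G$ as a derivation that preserves the degree, and $D_2$ becomes $D(D+3)$.

Let $\bar U_n$ and $\bar B_n$ be the sets of classes of homogeneous elements of $\hat{\mathcal U}$ and $B$ that lie in $I^n$. They are vector spaces, since multiplication by $r$ adjusts the weight without changing the class. Write $\bar U$ and $\bar B$ for their sums over $n$.

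Every triple in $G_n$ has an even representative. By Lemma~\ref{module}, $\bar U$ is thus an ideal in the ring of triples of $G$. It is closed under traces and under $D_2$, and it contains $\dot z\dot y$ for every triple $z$ and every $y\in\bar U$. By (ii), and because $\mu$ has class 1, the space $\bar B$ contains $\tr(yy')$ for $y,y'\in\bar U$, and $(D+3)Q$ for symmetric $Q\in\bar U$.

\begin{lemma}\label{leading}
For $n\ge3$, every symmetric element of $G_n$ lies in $\bar B_n$.
\end{lemma}

\begin{proof}
Put $\xi=\frac12(D+3)\sigma$ and $\eta=-\frac12(D+1)\sigma$. These triples are traceless, and $\sigma=\xi+\eta$. In $G_1$,
\[
d_{ij}=\rho-\xi_k-(\eta_i-\eta_j),\qquad s_i=\tfrac12\rho+\xi_i,\qquad w_i=-\eta_i .
\]
The trace and the traceless part of (\ref{cotton}) show that $\bar U$ contains
\[
y^\rho=(D+4)\rho,\qquad y^\sigma=(D+1)(D+3)\sigma .
\]
Let $\mathfrak Y$ be the ideal of $G$ generated by their entries and all time derivatives of these. Then $G/\mathfrak Y$ is the ring of polynomials in $\rho,\xi,\eta$. On these variables, $D$ has the eigenvalues $-4,-1,-3$.

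\emph{Step 1: every triple of degree at least two with entries in $\mathfrak Y$ lies in $\bar U$.}
The space $\bar V=\bar U+D\bar U$ is closed under traces. It is an ideal, because $z\dot y=D(zy)-\dot zy$. It is closed under $D$, because $\ddot y=D_2y-3\dot y$. By Lemma~\ref{average}, it contains every triple with entries in $\mathfrak Y$.

The operator $D$ is invertible on the part of $G/\mathfrak Y$ of positive degree. So every triple $c$ of positive degree has the form $c=\dot z+u$ with $u\in\bar U$ and $z$ a triple. It follows that $c\dot y\in\bar U$ for $y\in\bar U$, that is, $c\bar V\subset\bar U$.

By Lemma~\ref{average}, the triple in question is a sum of terms $zy$ and $z'\tr(zy)$ with $y\in\bar V$ of degree one. In each term $z$ or $z'$ has positive degree, which proves the step.

\emph{Step 2: degree two.}
By Step 1 we may work modulo $\mathfrak Y$. The second triple in (\ref{relations}) has the class $\tr g-g$, where
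\[
g_i=d_{jk}d_{kj}=(\rho-\xi_i)^2+3\eta_i^2-2\tr\eta^2 .
\]
Hence $g\in\bar U$. On monomials of the types $\rho^2$, $\rho\xi$, $\xi^2$, $\eta^2$, the operator $D_2$ has the distinct eigenvalues $40$, $10$, $-2$, $18$. So the four parts of $g$ lie in $\bar U$ separately. Using traces as well, $\bar U$ contains
\begin{equation}\label{list1}
\rho^2,\quad\rho\xi,\quad\xi^2,\quad\tr\xi^2,\quad\eta^2,\quad\tr\eta^2 .
\end{equation}
Put $\tau=\tr(\xi\eta)$. Modulo (\ref{list1}), the first triple in (\ref{relations}) has the class $-6\rho\eta-6\xi\eta+2\tau$. The eigenvalues of $D_2$ on the types $\rho\eta$ and $\xi\eta$ are $28$ and $4$. So $\bar U$ also contains
\begin{equation}\label{list2}
\rho\eta,\quad\xi\eta-\tfrac13\tau .
\end{equation}
Let $\mathcal Q\subset\bar U_2$ be spanned by (\ref{list1}), (\ref{list2}) and the quadratic triples with entries in $\mathfrak Y$. Every quadratic triple lies in $\mathcal Q+\mathbb R\tau$.

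\emph{Step 3: every triple of degree at least three lies in $\bar U$.}
A cubic monomial in $\rho,\xi_i,\eta_i$ contains a factor $\rho^2$ or $\rho\xi_i$, or two entries of $\xi$, or two entries of $\eta$. As $\xi$ is traceless, the product of any two of its entries is a combination of $\xi_1^2,\xi_2^2,\xi_3^2$. The same holds for $\eta$. The claim now follows from (\ref{list1}), Lemma~\ref{average} and Step 1.

\emph{Step 4: symmetric elements.}
For $n\ge3$, let $\mathcal K_n$ be spanned by the following elements:
\begin{itemize}
\item $(D+3)Q$, with $Q\in G_n$ symmetric;
\item $\tr(yc)$, with $y=y^\rho$ or $y^\sigma$, where $c$ is any triple of degree $n-1$ if $n\ge4$, and $c\in\mathcal Q$ if $n=3$.
\end{itemize}
By Steps 2 and 3, $\mathcal K_n\subset\bar B_n$.

On a monomial in $G/\mathfrak Y$ with degrees $n_1,n_2,n_3$ in $\rho,\xi,\eta$, the operator $D+3$ has the eigenvalue $3-4n_1-n_2-3n_3$. In total degree at least three, this vanishes only for $(n_1,n_2,n_3)=(0,3,0)$. Modulo the image of $D+3$, a symmetric element of $G_n$ is therefore a symmetric element of $\mathfrak Y$, plus a multiple of $\tr\xi^3$ if $n=3$.

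By Lemma~\ref{average}, a symmetric element of $\mathfrak Y$ is a sum of terms $\tr(c\,D^py)$ with $y=y^\rho$ or $y^\sigma$. Modulo the image of $D+3$, such a term equals $\tr\big(y\,(-D-3)^pc\big)$. This proves the lemma for $n\ge4$. For $n=3$, it shows that $\mathcal K_3$, $\tr\xi^3$ and $y^\rho\tau$ span the symmetric elements. So $\mathcal K_3$ has codimension at most two among them.

\emph{Step 5: the two remaining cubic terms.}
Let $\nu=(2,-1,-1)$. Evaluate cubic elements at $t=0$ on
\[
\rho=\epsilon_0e^{t},\qquad \sigma=\left(\epsilon_1e^{-t}+\epsilon_2e^{-3t}\right)\nu .
\]
At $t=0$ we have $\xi=\epsilon_1\nu$ and $\eta=\epsilon_2\nu$. Let $\varphi_1$ be the coefficient of $\epsilon_1^3$, and $\varphi_2$ that of $\epsilon_0\epsilon_1\epsilon_2$. Both monomials come with the time dependence $e^{-3t}$, so both functionals vanish on the image of $D+3$.

On these functions $y^\sigma=0$ and $y^\rho=5\epsilon_0e^t$. For $c\in\mathcal Q$, the trace $\tr c$ has no term $\epsilon_1\epsilon_2$. Hence $\varphi_1$ and $\varphi_2$ vanish on $\mathcal K_3$.

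Now consider
\[
b_1=s_1s_2s_3=\tfrac1{24}S^a{}_bS^b{}_cS^c{}_a,\qquad b_2=\sum_iw_is_i^2 .
\]
Both lie in $B\cap I^3$, since $2b_2$ is the trace of the operator $(w,w)(s,-s)^2\in\mathcal Z$. We find
\[
\varphi_1(b_1)=2,\qquad\varphi_1(b_2)=0,\qquad\varphi_2(b_2)=-6 .
\]
So $b_1$ and $b_2$ are linearly independent modulo $\mathcal K_3$, and together with $\mathcal K_3$ they span all symmetric cubic elements.
\end{proof}

\paragraph{Proof of the Proposition.}
Let $\Psi\in I^n$ be symmetric, even and homogeneous, with $n\ge3$. By Lemma~\ref{leading}, some homogeneous $b\in B\cap I^n$ has the same class. We match the weights by powers of $\Delta$ and $r$, which are counter terms of class 1. This gives $\Delta^p\Psi-r^{p'}b\in I^{n+1}$, and this difference is again symmetric, even and homogeneous.

Start from a homogeneous $\Phi\in\mathcal F$ and repeat this step. After finitely many steps, a power of $\Delta$ times $\Phi$ differs from an element of $B$ by a symmetric even element of $I^{2L}$. By Lemma~\ref{nil}, $I^{2L}\subset\mathfrak U^2$. Since $\Delta=\mu\kappa$ and $\kappa\in A_0$, (\ref{conductor}) shows that $\Delta^p\Phi\in B$ for all large $p$.

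The exponent can be chosen independently of $\Phi$. The six eigenvalues are roots of the characteristic polynomial, so $\mathbb R[\lambda,m]$ is a finite module over the Noetherian ring $\mathbb R[c_1,\dots,c_6]\subset B$. Its graded submodule $\mathcal F$ therefore has finitely many homogeneous generators. Hence there is one $p$ with
\[
\Delta^p\mathcal F\subset B .
\]

It remains to replace $\Delta$ by $\mu$. Since $\mu-\kappa\in I$, Lemma~\ref{nil} and (\ref{conductor}) give an $n\ge p$ with $\mu^n(\mu-\kappa)^{2L}A_0\subset B$. The binomial expansion of $(\kappa+(\mu-\kappa))^{p+2L}$ shows that
\[
\mu^{p+2L}\in\kappa^pA_0+(\mu-\kappa)^{2L}A_0 .
\]
As $\mathcal F$ is an ideal of $A_0$, it follows that
\[
\mu^{n+p+2L}\,\mathcal F\subset\Delta^p\mathcal F+\mu^n(\mu-\kappa)^{2L}A_0\subset B .
\]
This is the Proposition, with $M=n+p+2L$.\qed

\end{document}
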